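\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\Qs}{Q^{\mathrm{sim}}}
\newcommand{\ys}{y_{\mathrm s}}
\newcommand{\zs}{z_{\mathrm s}}
\newcommand{\gs}{g_{\mathrm s}}
\newcommand{\Ms}{M_{\mathrm s}}
\newcommand{\zc}{z_{\mathrm c}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\bl}{bl}

\title{Distance profiles of block-weighted planar quadrangulations
  via positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the local limit theorem of Bouttier, Guitter and
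  Manet for the distance between two edges in a random planar quadrangulation
  with a weight $u$ per simple block. It covers all $u\geq0$ and yields the
  same exponents, scaling functions and constants. Lagrange inversion turns
  the two-point function into a single integral over a circle, on which
  positivity of the coefficients provides the bounds needed for dominated
  convergence. The limit of the integrand follows from a renewal argument for
  $u\geq9/5$, and from the chain rule for $u<9/5$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

A planar quadrangulation is a tree-like assembly of simple quadrangulations,
called its blocks. Fleurat and Salvy \cite{FS24} showed that a weight $u$ per
block produces a phase transition at $u=9/5$. Below, at and above this value,
distances in a map with $n$ faces are respectively of order $n^{1/4}$,
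$n^{1/3}$ and $n^{1/2}$, and the scaling limits are the Brownian sphere, the
$\frac32$-stable tree and the Brownian tree. Duplantier and Guitter
\cite{DG25,DG26} related this transition to Liouville quantum duality.

Convergence of metric spaces does not give the probability that two edges lie
at one prescribed distance. Bouttier, Guitter and Manet \cite{BGM26} obtained
the asymptotics of this probability in the three phases. Starting from the
two-point function of simple quadrangulations \cite{BG10}, they compute a
series in two variables, conjugate to the size and to the distance, and extract
its coefficients by two nested contour integrals. For $u\leq9/5$, infinitely
many poles of the inner integrand merge at the saddle point of the outer
integral. Controlling them takes uniform Euler--Maclaurin expansions and
contours adapted to each phase, whose properties are checked in part by
computer algebra. We know of no other proof.

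\bigskip

The purpose of this paper is to reprove their main result
\cite[Proposition~4.1]{BGM26}, which is Theorem~\ref{thm:main} below, without
locating any pole and without any contour integral in the distance variable.
We stay in the closed polydisk where the generating functions converge. There
they are dominated by their values at a positive point, and only first-order
estimates are needed.

The theorem and the exact formula of Theorem~\ref{thm:exact} are due to
\cite{BGM26}. So are the forms taken by the key estimates
(Lemmas~\ref{lem:renewal} and~\ref{lem:sub}(ii)) and the last manipulations
leading to the subcritical profile. We use none of the results of that paper.
Our inputs on maps are the block decomposition and the two published formulas
recalled in Section~\ref{ssec:simple}.

The tools are classical. Lagrange inversion was applied to block
decompositions in \cite{BFSS01}; see \cite{AB19} for a probabilistic version.
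Lemma~\ref{lem:renewal} perturbs the proof of the renewal theorem by Wiener's
lemma \cite{EFP49}, and is of the same kind as the results on perturbed renewal
equations in \cite{SP13}. Lemma~\ref{lem:sub} is a version with a parameter of
the ``one big jump'' principle for functions of a power series
\cite{CNW73,EO84}, a subject in which differentiating the series is a familiar
device. We prove both lemmas in full.

\subsection{Basic definitions and notations}

A \emph{quadrangulation} is a planar map whose faces all have degree four. It
is bipartite, and it has $2n$ edges if it has $n$ faces. It is \emph{simple} if
it has no multiple edges. All our quadrangulations are \emph{rooted} at a
corner, which determines a root vertex and a root edge incident to it. The
\emph{height} of an edge is the graph distance from the root vertex to its
nearer endpoint.

We fix $u\geq0$. A quadrangulation $\cQ$ with $n$ faces and $\bl(\cQ)$ blocks
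(see Section~\ref{ssec:blocks}) has weight $g^nu^{\bl(\cQ)-1}$, and $Q=Q(g)$ is
the sum of these weights. The \emph{two-point function}
\[
  \hat K(t,g)=\sum_{\ell\geq0}\sum_{n\geq1}K_\ell^{(n)}t^\ell g^n
\]
counts, with the same weights, quadrangulations with a marked edge of height
$\ell$ whose pair of endpoints differs from that of the root edge. We study the
probabilities
\[
  p_\ell^{(n)}:=\frac{K_\ell^{(n)}}{K^{(n)}},\qquad
  K^{(n)}:=\sum_{\ell\geq0}K_\ell^{(n)}.
\]
The ``root distance'' of \cite{BGM26} is $\ell+1$, and $\hat K$ is the same
series as there.

The letters $c,C$ denote positive constants, which may depend on $u$ and change
from line to line. Fractional powers are principal, and the imaginary axis is
oriented upwards.

\subsection{Outline of this paper}

Section~\ref{sec:discrete} computes $\hat K$ from one step of the block
decomposition. Section~\ref{sec:enum} writes $K_\ell^{(n)}$ as an integral over
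a circle and estimates $K^{(n)}$. Section~\ref{sec:asympt} states the main
theorem and proves it, for $u\geq9/5$ in Section~\ref{ssec:super} and for
$u<9/5$ in Section~\ref{ssec:sub}. Section~\ref{sec:conc} contains final
remarks.

\section{The discrete two-point function}
\label{sec:discrete}

\subsection{Simple quadrangulations}
\label{ssec:simple}

Let $\Qs(z)$ count simple quadrangulations with a weight $z$ per face. Let
$S(t,z)=\sum_\ell S_\ell(z)t^\ell$ count them with, in addition, a marked edge
of height $\ell$ other than the root edge. The maps with one face give
$\Qs=2z+O(z^2)$ and $S=(1+t)z+O(z^2)$. Define series $y,r,x$ in $z$, with
$y(0)=x(0)=0$, by
\begin{equation}\label{eq:param}
  z=\frac{y(3-y)^2}{27},\qquad r=\frac3{3-y},\qquad x=\frac y3(1+x+x^2).
\end{equation}
We use Tutte's formula $\Qs=y(2-y)/3$ (\cite{Tut63}, see also \cite{BG10}), and
the following formula of Bouttier and Guitter
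\cite[Equations (2.29) and (2.35)]{BG10}, with the index shifted by one:
\begin{equation}\label{eq:h}
  \frac1{1-S(t,z)}=\hat h(t,z):=\sum_{\ell\geq0}h_\ell t^\ell,\qquad
  h_\ell=r^2x^\ell\,
  \frac{(1-x)(1-x^2)^2(1-x^{2\ell+5})}{(1-x^{\ell+2})^2(1-x^{\ell+3})^2}.
\end{equation}

The series $y,r,x$ have nonnegative coefficients. They converge for
$|z|\leq\zc:=4/27$, and $x=y=1$ at $\zc$. Since $x=z+3z^2+\cdots$, we have
$|x|<1$ elsewhere in this closed disk. The series $\hat h=\sum_mS^m$ also has
nonnegative coefficients. Writing $h_\ell=r^2(v_\ell-v_{\ell+1})$ with
$v_\ell=x^\ell(1-x^2)^2/(1-x^{\ell+2})^2$, we get
\begin{equation}\label{eq:t1}
  \hat h(1,z)=r^2,\qquad S(1,z)=\frac{y(6-y)}9,\qquad
  \partial_t\hat h(1,z)=r^2\sum_{\ell\geq1}v_\ell .
\end{equation}
At $\zc$ we have $v_\ell=4/(\ell+2)^2$, so that
\begin{equation}\label{eq:mean}
  \partial_t\hat h(1,\zc)=9\sum_{m\geq3}\frac1{m^2}
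  =\frac34(2\pi^2-15)<\infty .
\end{equation}

\subsection{The block decomposition}
\label{ssec:blocks}

We recall Tutte's decomposition in the form given in
\cite[Section~2.4]{FS24}. The interior of a $2$-cycle of $\cQ$ is the side
which does not contain the root corner. Collapsing each maximal interior to an
edge leaves a simple quadrangulation $\cB$. If an edge $e$ of $\cB$ arises in
this way, we glue together the two boundary edges of the collapsed region and
obtain a quadrangulation $\cQ_e$, the \emph{decoration} of $e$. Its root edge
is the glued edge. As in \cite{BGM26}, its root vertex is the endpoint of $e$
nearer to the root vertex of $\cB$.

This is a bijection between quadrangulations and simple quadrangulations in
which each edge carries at most one decoration. The \emph{blocks} of $\cQ$ are
$\cB$ and, recursively, the blocks of the $\cQ_e$. Each edge of $\cB$ thus
contributes a factor $1+uQ$ to the weight, and there are two edges per face.
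Hence
\begin{equation}\label{eq:subst}
  Q(g)=\Qs(z(g)),\qquad\text{where}\quad
  z(g)=g\,M(z(g))^2,\quad M(z):=1+u\Qs(z).
\end{equation}

\begin{thm}[{\cite[Theorem 2.3]{BGM26}}]\label{thm:exact}
  We have $\hat K(t,g)=M(z)^2\,\hat k(t,z)$ at $z=z(g)$, where
  \begin{equation}\label{eq:k}
    \hat k(t,z)=\sum_{\ell\geq0}k_\ell(z)t^\ell
    :=\frac{S}{1-uS}=\frac{\hat h-1}{u+(1-u)\hat h}.
  \end{equation}
\end{thm}

\begin{proof}
  Identify one boundary edge of each collapsed region with $e$, and the other
  with the root edge of $\cQ_e$. The edge set of $\cQ$ is then the disjoint
  union of those of $\cB$ and of the $\cQ_e$.

  Decorations create no shortcuts, so edges of $\cB$ keep their height. A
  geodesic from the root vertex to a vertex of $\cQ_e$ passes through an
  endpoint of $e$. It can be chosen to pass through the nearer one, since the
  other is one step further. So the height in $\cQ$ of an edge of $\cQ_e$ is
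  the height of $e$ plus its height in $\cQ_e$.

  Let $A$ count quadrangulations with an arbitrary marked edge, with a weight
  $t^{\mathrm{height}}$. Let $P$ count those in which the marked edge has the
  same endpoints as the root edge. The marked edge is either an edge $e$ of
  $\cB$, or lies in a decoration $\cQ_e$. In the second case the factor $M$ of
  $e$ is replaced by $uA$, respectively $uP$. For $P$, the edge $e$ must be the
  root edge of $\cB$. Therefore, at $z=z(g)$,
  \[
    A=(Q+S)\Big(1+\frac{uA}M\Big),\qquad P=Q\Big(1+\frac{uP}M\Big).
  \]
  As $M=1+uQ$, this gives $A=M(Q+S)/(1-uS)$ and $P=MQ$, whence
  $\hat K=A-P=M^2S/(1-uS)$. The second form of $\hat k$ follows
  from~\eqref{eq:h}.
\end{proof}

Note that $\hat k=\sum_{m\geq1}u^{m-1}S^m$ has nonnegative coefficients. We
also introduce
\begin{equation}\label{eq:G}
  G:=\frac1{u+(1-u)\hat h}=1+(u-1)\hat k,\qquad\text{so that}\quad
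  \frac{d\hat k}{d\hat h}=G^2,\quad\frac{dG}{d\hat h}=(u-1)G^2 .
\end{equation}

\section{Asymptotic enumeration}
\label{sec:enum}

\subsection{An integral representation via Lagrange inversion}

Set
\[
  \ve(z):=1-uS(1,z)=1-u\,\frac{y(6-y)}9 .
\]
A simple quadrangulation with $n$ faces has $2n-1$ non-root edges, so
$S(1,z)=(2z\partial_z-1)\Qs$. It follows that
\begin{equation}\label{eq:logder}
  1-2z\frac{M'}M=\frac\ve M .
\end{equation}
If $z(g)=g\phi(z(g))$, the Lagrange inversion formula states that
$[g^n]F(z(g))=[z^n]F\phi^n(1-z\phi'/\phi)$. We apply it with $\phi=M^2$ and
$F=M^2k_\ell$, and then sum over $\ell$. This gives
\begin{equation}\label{eq:lagrange}
  K_\ell^{(n)}=[z^n]\,k_\ell\,\ve\,M^{2n+1},\qquad
  K^{(n)}=[z^n]\,S(1,z)\,M^{2n+1}.
\end{equation}

Let $\ys$ be the largest $y\in[0,1]$ at which $\ve\geq0$, namely
\begin{equation}\label{eq:ys}
  \ys=1\quad\text{for }u\leq\tfrac95,\qquad
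  \ys=3\Big(1-\sqrt{\tfrac{u-1}u}\Big)\quad\text{for }u\geq\tfrac95 .
\end{equation}
Let $\zs$ and $\Ms$ be the corresponding values of $z$ and $M$, and let
$\gs:=\zs/\Ms^2$. Then $\ve(\zs)=0$ exactly when $u\geq9/5$. Since
$uS(1,\zs)\leq1$ and $S_1(\zs)>0$, we have $uS_0(\zs)<1$. Hence each $k_\ell$,
being a polynomial in $S_0,\dots,S_\ell$ and $(1-uS_0)^{-1}$, converges
absolutely for $|z|\leq\zs$.

We parametrize the circle $|z|=\zs$ by
\[
  z=\zs e^{-w},\quad w\in[-i\pi,i\pi],\qquad\text{and set}\quad
  \varphi(w):=\gs\,\frac{M(z)^2}z .
\]
Then \eqref{eq:lagrange} becomes
\begin{equation}\label{eq:integral}
  \gs^nK_\ell^{(n)}
  =\frac1{2i\pi}\int_{-i\pi}^{i\pi}k_\ell\,\ve\,M\,\varphi^n\,dw,\qquad
  \gs^nK^{(n)}=\frac1{2i\pi}\int_{-i\pi}^{i\pi}S(1,z)\,M\,\varphi^n\,dw .
\end{equation}
The three phases are described by the following constants, where
$b:=a/(\alpha\Ms)$:
\[
  \renewcommand{\arraystretch}{2.1}
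  \begin{array}{c|cccc}
    &\alpha&\Ms&a&b\\\hline
    u<9/5&1&\dfrac{3+u}3&\dfrac{9-5u}9&\dfrac{9-5u}{3(3+u)}\\
    u=9/5&\dfrac32&\dfrac85&\dfrac8{5\sqrt3}&\dfrac2{3\sqrt3}\\
    u>9/5&2&\dfrac{4(3-\ys)}{6-\ys}&\dfrac{2(3-\ys)^2}{3(1-\ys)(6-\ys)}
      &\dfrac{3-\ys}{12(1-\ys)}
  \end{array}
\]

\begin{lem}\label{lem:phi}
  As $w\to0$ we have $\ve\sim aw^{\alpha-1}$ and $\log\varphi\sim bw^\alpha$.
  On the whole circle, $|\ve|\leq C|w|^{\alpha-1}$ and $|\varphi|\leq1$. If
  $u\geq9/5$, then moreover $|\varphi|\leq e^{-c|w|^\alpha}$.
\end{lem}

\begin{proof}
  For $u<9/5$, $a$ is just $\ve(\zc)$. For $u>9/5$, differentiate $\ve$ using
  $z\,dy/dz=y(3-y)/(3(1-y))$ and $u=9/(\ys(6-\ys))$. For $u\leq9/5$, the
  identity $1-z/\zc=\frac34(1-y)^2+\frac14(1-y)^3$ and the bound $|y|\leq1$
  give
  \begin{equation}\label{eq:y}
    1-y\sim\sqrt{4w/3}.
  \end{equation}
  At $u=9/5$ we have $\ve\sim\frac45(1-y)$, which settles the remaining case.
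  By \eqref{eq:logder}, $\frac d{dw}\log\varphi=\ve/M$, and we integrate.

  Positivity of the coefficients of $M$ gives $|\varphi|\leq1$. If $u>0$ this
  inequality is strict for $w\neq0$, because $M=1+2uz+\cdots$. Finally, if
  $\alpha>1$, then $\Re\,w^\alpha=|w|^\alpha\cos(\pi\alpha/2)$ with a negative
  cosine. The bounds therefore hold near $0$, and elsewhere by compactness.
\end{proof}

\subsection{The total weight}

For $u\geq9/5$, define
\[
  I(\lambda):=\frac1{2i\pi}\int_{i\R}
  \exp\big(bw^\alpha-\lambda w^{\alpha-1}\big)\,dw .
\]
For $\alpha=2$ this is a Gaussian integral. For $\alpha=3/2$, put
$\zeta=(3b)^{1/3}\sqrt w$ and use
$\Ai(X)=\frac1{2i\pi}\int e^{\zeta^3/3-X\zeta}d\zeta$, taken along the rays
$\arg\zeta=\pm\pi/4$. We find
\begin{equation}\label{eq:I}
  I(\lambda)=\frac{e^{-\lambda^2/(4b)}}{2\sqrt{\pi b}}\quad(\alpha=2),\qquad
  I(\lambda)=-\frac2{(3b)^{2/3}}\Ai'\!\Big(\frac\lambda{(3b)^{1/3}}\Big)
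  \quad(\alpha=\tfrac32).
\end{equation}
In particular $I(0)>0$, since $\Ai'(0)=-1/(3^{1/3}\Gamma(1/3))$. For $u<9/5$,
we set $\gamma:=G(1,\zc)=4/(9-5u)$.

\begin{prop}\label{prop:total}
  As $n\to\infty$,
  \[
    \gs^nK^{(n)}\sim\frac{\Ms}u\,I(0)\,n^{-1/\alpha}\quad(u\geq\tfrac95),
    \qquad
    \gs^nK^{(n)}\sim\frac{9\gamma^2\Ms^2}{4\sqrt{3\pi b}}\,n^{-3/2}
    \quad(u<\tfrac95).
  \]
\end{prop}

\begin{proof}
  For $u\geq9/5$, replace $w$ by $wn^{-1/\alpha}$ in \eqref{eq:integral}. By
  Lemma~\ref{lem:phi}, dominated convergence applies, and $S(1,\zs)=1/u$.

  For $u<9/5$, we use standard singularity analysis. The map
  $z\mapsto g=z/M^2$ has derivative $\ve/M^3$, and $|\ve|\geq a>0$ for
  $|z|\leq\zc$. Its inverse $z(g)$ has nonnegative coefficients, so by
  Pringsheim's theorem it converges for $|g|\leq\gs$, with $z(\gs)=\zc$. If
  $|g|=\gs$ and $g\neq\gs$, the equation $z=gM^2$ shows that $M\neq0$ and
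  $z\neq\zc$. Thus $y\neq1$, and $dg/dy$ is finite and nonzero. Now
  $\hat K(1,g)=M^2S(1,z)/\ve$ is a rational function of $y$ with no pole in
  $|y|\leq1$. It is therefore an algebraic function of $g$ with no singularity
  in $|g|\leq\gs$ other than $\gs$.

  As $y\to1$ we have $1-g/\gs\sim\frac34b(1-y)^2$, as well as
  $M=\Ms+O((1-y)^2)$ and $\hat h(1,z)=\frac94-\frac94(1-y)+O((1-y)^2)$. By
  \eqref{eq:G},
  \[
    \hat K(1,g)=\hat K(1,\gs)
    -\frac94\gamma^2\Ms^2\sqrt{\frac4{3b}\Big(1-\frac g{\gs}\Big)}
    +O\Big(1-\frac g{\gs}\Big).
  \]
  The transfer theorem \cite[Theorem VI.4]{FlS09} applies to such an algebraic
  function. It turns $-\sqrt{1-g/\gs}$ into $\gs^{-n}n^{-3/2}/(2\sqrt\pi)$ and
  the error term into $O(\gs^{-n}n^{-2})$.
\end{proof}

\section{Asymptotic analysis of the two-point function}
\label{sec:asympt}

\begin{thm}[{\cite[Proposition 4.1]{BGM26}}]\label{thm:main}
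  Let $u\geq0$. If $n\to\infty$ and $\ell/n^\nu\to d\in(0,\infty)$, then
  \[
    n^\nu p_\ell^{(n)}\longrightarrow
    \rho_u(d)=\frac1D\,\rho\Big(\frac dD\Big),
  \]
  where $\rho$ is a continuous probability density on $\R_+$, and $\nu,D,\rho$
  are as follows.
  \begin{itemize}
  \item For $0\leq u<9/5$, we have $\nu=1/4$,
    $D=\big(\frac{9-5u}{3+u}\big)^{1/4}$ and
    \begin{gather*}
      \rho(X)=\frac8{X\sqrt\pi}\int_0^\infty
      s^2(2s^2-3)e^{-s^2}J\big(X\sqrt{3s}\big)\,ds,\\
      J(\xi):=1-6\,\frac{1-\cosh\xi\cos\xi}{(\cosh\xi-\cos\xi)^2}.
    \end{gather*}
  \item For $u=9/5$, we have $\nu=1/3$, $D=(2\pi^2-15)/6^{2/3}$ and
    \[
      \rho(X)=3^{1/3}\,\Gamma(1/3)\,X\Ai(X).
    \]
  \item For $u>9/5$, we have $\nu=1/2$,
    \[
      D=\partial_t\hat h(1,\zs)\,
      \frac{\sqrt{(3-\ys)^5(1-\ys)}}{6\sqrt6\,\ys}
      \qquad\text{and}\qquad\rho(X)=Xe^{-X^2/2}.
    \]
  \end{itemize}
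\end{thm}

Since the sequence $\ell=\ell(n)$ is arbitrary and $\rho_u$ is continuous, it
follows that $n^\nu p^{(n)}_{\lfloor dn^\nu\rfloor}\to\rho_u(d)$ uniformly on
compact subsets of $(0,\infty)$. The same holds with $\ell$ shifted by one,
which is the form stated in \cite{BGM26}.

The proof is by dominated convergence in \eqref{eq:integral}. What remains is
to find a bound and a pointwise limit for $k_\ell$.

\subsection{Analytic preliminaries}

For $F=\sum_{j\geq0}F_jt^j$, let $\|F\|_1=\sum_j|F_j|$ and
$\|F\|_\infty=\sup_j|F_j|$. We have
$\|F\tilde F\|_\infty\leq\|F\|_1\|\tilde F\|_\infty$. The series with
$\|F\|_1<\infty$ form a Banach algebra $\cW$, in which inversion is continuous.
Wiener's lemma states that an element of $\cW$ with no zero in $|t|\leq1$ is
invertible.

Positivity enters through the following observation. A series in $t,z$ with
nonnegative coefficients which converges at $(1,\zs)$ defines a continuous,
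hence bounded, map from the disk $|z|\leq\zs$ to $\cW$.

\begin{lem}\label{lem:avg}
  Let $\ell=\ell(n)\to\infty$ and let $F^{(n)}\to F$ in $\cW$. Let
  $\beta^{(n)}_0,\dots,\beta^{(n)}_\ell$ be uniformly bounded numbers such that
  $\beta^{(n)}_{\ell-j}\to\beta$ for each fixed $j$. Then
  $\sum_{j\leq\ell}F^{(n)}_j\beta^{(n)}_{\ell-j}\to\beta F(1)$.
\end{lem}

\begin{proof}
  Replacing $F^{(n)}$ by $F$ changes the sum by $O(\|F^{(n)}-F\|_1)$. Then use
  dominated convergence.
\end{proof}

\subsection{The critical and supercritical cases}
\label{ssec:super}

Let $u\geq9/5$. The numbers $uS_\ell(\zs)$ form a probability distribution. By
\eqref{eq:h}, \eqref{eq:t1} and \eqref{eq:mean}, it has the finite positive
mean
\begin{equation}\label{eq:mu}
  \mu:=u\,\partial_tS(1,\zs)
  =\frac{(3-\ys)^4}{9\ys(6-\ys)}\,\partial_t\hat h(1,\zs).
\end{equation}

\begin{lem}\label{lem:renewal}
  The numbers $k_\ell(z)$ are bounded uniformly in $\ell$ and $|z|\leq\zs$. If
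  $\ell\to\infty$ and $z\to\zs$ in this disk, with
  $\ell\,\ve(z)\to\lambda\in\C$, then
  \[
    k_\ell(z)\longrightarrow\frac{e^{-\lambda/\mu}}{u\mu}.
  \]
\end{lem}

\begin{proof}
  Write $1-uS=\ve+(1-t)T$, where
  \[
    T(t,z):=u\,\frac{S(1,z)-S(t,z)}{1-t}
    =u\sum_{j\geq0}t^j\sum_{m>j}S_m(z).
  \]
  This series has nonnegative coefficients and $T(1,\zs)=\mu$, so it is
  continuous in $z$ with values in $\cW$. Since $S_1(\zs)>0$, we have
  $\Re\,S(t,\zs)<S(1,\zs)$ for $|t|\leq1$, $t\neq1$. Hence $T(\cdot,\zs)$ has
  no zero in the closed unit disk. By Wiener's lemma, $U:=1/T$ belongs to $\cW$
  and is continuous for $z$ near $\zs$, with $\|U\|_1\leq C$.

  For $\ve$ and $t$ small we may expand
  \[
    1+u\hat k=\frac1{\ve+(1-t)T}
    =\sum_{m\geq0}\frac{(-\ve)^m\,U^{m+1}}{(1-t)^{m+1}} .
  \]
  For $\ell\geq1$, this gives
  \begin{equation}\label{eq:expand}
    uk_\ell=\sum_{m\geq0}\ \sum_{j\leq\ell}
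    (U^{m+1})_j\,(-\ve)^m\binom{\ell-j+m}m .
  \end{equation}
  At $z=\zs$ only $m=0$ contributes, so $uk_\ell(\zs)\leq C$. As
  $|k_\ell(z)|\leq k_\ell(\zs)$, the first claim follows.

  By Lemma~\ref{lem:avg}, the $m$-th term of \eqref{eq:expand} tends to
  $(-\lambda)^m/(m!\,\mu^{m+1})$. Its modulus is at most
  \[
    C\,(C|\ve|)^m\binom{\ell+m}m
    \leq C\,2^{-m}\,(1-2C|\ve|)^{-\ell-1}=O(2^{-m}),
  \]
  by the binomial series and because $\ell\ve$ is bounded. We may therefore sum
  the limits over $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $u\geq9/5$]
  Here $\nu=1-1/\alpha$. Replace $w$ by $wn^{-1/\alpha}$ in
  \eqref{eq:integral}. By Lemma~\ref{lem:phi}, $n^\nu\ve\to aw^{\alpha-1}$ and
  $\varphi^n\to e^{bw^\alpha}$. Lemma~\ref{lem:renewal} applies with
  $\lambda=adw^{\alpha-1}$, and the same two lemmas bound
  $n^\nu k_\ell\ve M\varphi^n$ by $C|w|^{\alpha-1}e^{-c|w|^\alpha}$. Hence
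  \[
    n\,\gs^nK_\ell^{(n)}\to\frac{\Ms}u\cdot\frac1{2i\pi}\int_{i\R}
    \frac{aw^{\alpha-1}}\mu
    \exp\Big(bw^\alpha-\frac{ad}\mu w^{\alpha-1}\Big)dw
    =-\frac{\Ms}u\,\frac\partial{\partial d}I\Big(\frac{ad}\mu\Big).
  \]
  By Proposition~\ref{prop:total}, $n^\nu p_\ell^{(n)}$ tends to
  $-\partial_dI(ad/\mu)/I(0)$. This limit is nonnegative and continuous, and it
  has integral $1$ by \eqref{eq:I}. It remains to identify it.

  For $u>9/5$, we have $I(ad/\mu)/I(0)=e^{-d^2/(2D^2)}$ with
  \[
    D^2=\frac{2b\mu^2}{a^2}=\frac{\mu^2}{a\Ms}
    =\big(\partial_t\hat h(1,\zs)\big)^2\,
    \frac{(3-\ys)^5(1-\ys)}{216\,\ys^2}.
  \]
  For $u=9/5$, we have $\mu=\frac4{15}(2\pi^2-15)$ and
  $I(ad/\mu)/I(0)=\Ai'(d/D)/\Ai'(0)$ with
  \[
    D=\frac{(3b)^{1/3}\mu}a=\frac{2\pi^2-15}{6^{2/3}} .
  \]
  Differentiating in $d$, with $\Ai''(X)=X\Ai(X)$, gives the stated densities.
\end{proof}

\subsection{The subcritical case}
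\label{ssec:sub}

Let $u<9/5$, so that $\zs=\zc$. For $z=\zc e^{-w}$ with
$w\in[-i\pi,i\pi]\setminus\{0\}$, we set $\delta:=|w|^{1/4}$. By the
\emph{scaling regime} we mean the limit $n\to\infty$ with $\ell\sim dn^{1/4}$
and $z=\zc e^{-w/n}$, for fixed $d>0$ and $w\in i\R\setminus\{0\}$. In this
regime we write
\[
  \Omega:=(12w)^{1/4},\qquad
  H(d,w):=\Omega^3\,\frac{\cosh(d\Omega/2)}{\sinh^3(d\Omega/2)}
  =-\frac\partial{\partial d}\,\frac{\Omega^2}{\sinh^2(d\Omega/2)} .
\]

\begin{lem}\label{lem:h}
  We have $|h_j|\leq C(1+j)^{-3}e^{-cj\delta}$ for all $j\geq0$, uniformly on
  the circle. In the scaling regime, $n^{3/4}h_\ell\to\frac94H(d,w)$.
\end{lem}

\begin{proof}
  By \eqref{eq:param}, $(1-x)^2=3x(1-y)/y$. With \eqref{eq:y} and $|x|\leq1$,
  this gives $1-x\sim(12w)^{1/4}$ as $w\to0$, a quantity of argument
  $\pm\pi/8$. Since $|x|<1$ for $w\neq0$, we obtain $|1-x|\leq C\delta$ and
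  $|x|\leq e^{-c\delta}$ on the whole circle. Consequently
  \[
    \frac{cm\delta}{1+cm\delta}\leq|1-x^m|\leq Cm\delta\qquad(m\geq1).
  \]
  Inserting this in \eqref{eq:h} yields
  $|h_j|\leq C(1+j)^{-3}(1+j\delta)^4e^{-cj\delta}$, and the bound follows on
  decreasing $c$. In the scaling regime, $r^2\to\frac94$,
  $n^{1/4}(1-x)\to\Omega$ and $x^\ell\to e^{-d\Omega}$, so the limit can be
  read off \eqref{eq:h}.
\end{proof}

We now transfer these estimates from $h_\ell$ to $k_\ell$.

\begin{lem}\label{lem:sub}
  \emph{(i)} We have $|k_\ell|\leq C\ell^{-3}\min\big(1,(\ell\delta)^{-5}\big)$
  for all $\ell\geq1$, uniformly on the circle.

  \emph{(ii)} In the scaling regime, $n^{3/4}k_\ell\to\frac94\gamma^2H(d,w)$.
\end{lem}

\begin{proof}
  Let $\vt:=t\partial_t$. As $uS(1,\zc)<1$, the series $\hat k$ converges at
  $(1,\zc)$, and so does $\vt\hat h$ by \eqref{eq:mean}. By positivity,
  $G=1+(u-1)\hat k$ and $\vt\hat h$ are continuous and bounded as functions of
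  $z$ with values in $\cW$.

  (i) By Lemma~\ref{lem:h}, $j^q|h_j|\leq C\delta^{\kappa-q}(1+j)^{\kappa-3}$
  for fixed $0\leq\kappa\leq q$. Hence, for fixed $q\geq1$,
  \[
    \|\vt^q\hat h\|_1\leq C\delta^{1-q},\qquad
    \|\vt^q\hat h\|_\infty\leq C\delta^{\min(q,3)-q}.
  \]
  Fix $N\geq3$. By \eqref{eq:G} and the chain rule, $\vt^N\hat k$ is a finite
  linear combination, with constant coefficients, of the products
  \[
    G^{m+1}\,\vt^{q_1}\hat h\cdots\vt^{q_m}\hat h,\qquad
    q_1\geq\dots\geq q_m\geq1,\quad q_1+\dots+q_m=N .
  \]
  Bound $\vt^{q_1}\hat h$ in $\|\cdot\|_\infty$ and all the other factors in
  $\|\cdot\|_1$. The coefficients of the product are then at most
  $C\delta^{\min(q_1,3)+m-1-N}$. Now $\min(q_1,3)+m-1\geq3$, because $q_1\geq3$
  if $m=1$ and $q_1\geq2$ if $m=2$. As $\delta$ is bounded, we get
  $\ell^N|k_\ell|\leq C\delta^{3-N}$. Take $N=3$ and $N=8$.

  (ii) For $N=3$ the combination reads
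  \[
    \vt^3\hat k=G^2\cdot\vt^3\hat h
    +6(u-1)\,G^3\,\vt\hat h\cdot\vt^2\hat h
    +6(u-1)^2\,G^4\,(\vt\hat h)^2\cdot\vt\hat h .
  \]
  In each term, the factor before the dot converges in $\cW$, and the factor
  after it has bounded coefficients. We extract the coefficient of $t^\ell$ by
  Lemma~\ref{lem:avg}. The last two terms tend to $0$, since
  $j^2|h_j|\leq C/(1+j)$. In the first term,
  $(\ell-j)^3h_{\ell-j}\to\frac94d^3H(d,w)$ for each fixed $j$ by
  Lemma~\ref{lem:h}, and $G(1,\zc)=\gamma$. Thus
  $\ell^3k_\ell\to\frac94\gamma^2d^3H(d,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $u<9/5$]
  Replace $w$ by $w/n$ in \eqref{eq:integral}. We have $|\varphi|\leq1$, and
  Lemma~\ref{lem:sub}(i) bounds $n^{3/4}|k_\ell|$ by a constant times the
  integrable function $\min(1,|w|^{-5/4})$. Moreover $\varphi^n\to e^{bw}$ and
  $\ve M\to a\Ms=b\Ms^2$. Dominated convergence gives
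  \[
    n^{7/4}\gs^nK_\ell^{(n)}\to
    \frac94\gamma^2\Ms^2\cdot\frac b{2i\pi}\int_{i\R}e^{bw}H(d,w)\,dw .
  \]
  Divide by the estimate of Proposition~\ref{prop:total}, note that $3b=D^4$,
  and substitute $bw=\zeta^2$, so that $\Omega^2=6\zeta/D^2$. We obtain
  \[
    n^{1/4}p_\ell^{(n)}\to-\frac\partial{\partial d}\Psi\Big(\frac dD\Big),
    \qquad
    \Psi(X):=\frac6{i\sqrt\pi}\int
    \frac{\zeta^2e^{\zeta^2}\,d\zeta}{\sinh^2\big(X\sqrt{3\zeta/2}\big)},
  \]
  where $\zeta$ runs upwards along the rays $\arg\zeta=\pm\pi/4$.

  It remains to put the limit in real form. In the sectors
  $\pi/4\leq|\arg\zeta|\leq\pi/2$ we have $|e^{\zeta^2}|\leq1$, and the
  integrand is analytic and $O(e^{-c\sqrt{|\zeta|}})$, locally uniformly in
  $X>0$. This justifies the differentiation under the integral sign made above,
  and allows us to rotate the rays onto the axis $\zeta=is$. From
  $|\cosh(\xi+i\xi)-1|=\cosh\xi-\cos\xi$ we get
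  \[
    1+3\,\Re\,\frac1{\sinh^2\big((1+i)\xi/2\big)}=J(\xi),
  \]
  and hence
  \[
    \Psi(X)=\frac4{\sqrt\pi}\int_0^\infty
    s^2e^{-s^2}\Big(1-J\big(X\sqrt{3s}\big)\Big)ds .
  \]
  Since $X\partial_X$ and $2s\partial_s$ act identically on $J(X\sqrt{3s})$, an
  integration by parts shows that $-\Psi'$ is the stated function $\rho$.

  Finally, $J$ is bounded, with $J(\xi)=O(\xi^2)$ at $0$ and $J(\infty)=1$. So
  $\rho$ is continuous on $\R_+$ with $\rho(0)=0$, and its integral is
  $\Psi(0)-\Psi(\infty)=1$. It is nonnegative as a limit of nonnegative
  quantities.
\end{proof}

\section{Conclusion, discussion}
\label{sec:conc}

The proof shows how much of the exact solution each phase requires.

\paragraph{Critical and supercritical cases.}
Besides the enumeration of simple quadrangulations, we used two facts about
distances in a block: the distribution $uS_\ell(\zs)$ charges $\ell=1$, and it
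has a finite mean. The formula for $h_\ell$ served only to compute this mean.
The Airy and Rayleigh profiles come from the same integral, with $\alpha=3/2$
and $\alpha=2$.

\paragraph{Subcritical case.}
Here the formula for $h_\ell$ determines the shape of the profile, through
Lemma~\ref{lem:h}. The factor $\gamma^2$ cancels on normalization, so the block
weight survives only through $b$. This constant is the asymptotic fraction of
faces in the giant block \cite{FS24}, which accounts for the scale
$D=(3b)^{1/4}$, as observed in \cite{BGM26}.

We have not discussed the variant in which the two edges are conditioned to lie
in the same block, for which we refer to \cite{BGM26,DG26}.

\end{document}
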